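\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\sfY}{\mathsf{Y}}
\newcommand{\tot}{{\rm tot}}
\newcommand{\hi}{{\rm hi}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\iy}{\infty}
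\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\noi}{\noindent}

\begin{document}

\title{A short proof of the scheduling theorem\\
in the high uncertainty heavy traffic regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the results of Atar, Castiel and Shadmi on a
critically loaded multitype queue in which an adversary picks the law of each
arriving job. These results state that the value of the game between the
scheduler and the adversary converges to a limit given by an HJB equation, that
the $c\mu$ rule is asymptotically optimal for the scheduler, and that a workload
feedback is asymptotically optimal for the adversary. The proof has three
ingredients. Kingman's drift argument replaces queue length by workload,
uniformly in the actions of both players. Shooting in a phase plane solves the
HJB equation and shows that the second derivative of the solution is bounded and
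Lipschitz. One Taylor expansion then yields the upper and the lower bound on the
value together. No weak convergence of processes, elliptic regularity theory or
dynamic programming principle is used. Under the original assumptions the
argument also gives a rate, namely $n^{-1/4}$ plus the Hausdorff distance of the
uncertainty classes from their limits.

\medskip
\noi{\bf AMS subject classification:} 60K25; 93E20; 91A15; 90B36

\medskip
\noi{\bf keywords:} heavy traffic; model uncertainty; stochastic game;
$c\mu$ rule; Kingman's bound; HJB equation; shooting method
\end{abstract}

\section{Introduction}\label{sec1}

\subsection{Background, motivation and setting}

Heavy traffic approximations see job size distributions only through their means
and variances. Atar, Castiel and Shadmi \cite{ACS} built on this a model of
uncertainty in which an adversary may change the variances by amounts of order
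one, job after job, while a system controller (SC) schedules a single server so
as to keep a linear holding cost low. They solved the resulting game in the
limit. The goal of this paper is to prove their results by a much shorter and
more elementary argument.

Model uncertainty in heavy traffic had been studied earlier by Cohen
\cite{coh1,coh2}, for perturbations of an M/M/1 model that vanish in the limit.
One-dimensional problems in which both drift and variance are controlled go back
at least to Sheng \cite{sheng}, and arise from parallel server systems in
\cite{ACR}. The asymptotic proportionality of queue length and workload is
Reiman's snapshot principle \cite{rei}, and its use in proving optimality of
$c\mu$-type rules is classical \cite{vm}.

The work closest to ours is \cite{ACS}, which contains the only earlier proof
known to us. It has four parts. The snapshot principle is derived from a form of
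tightness that is uniform over strategies. The HJB equation is solved by
combining the theory of fully nonlinear elliptic equations with exit time
problems and the dynamic programming principle. The upper bound on the value is
obtained by identifying weak limits as admissible control systems. The lower
bound is obtained by a stopped Taylor expansion with six error terms.

The tools used here have a history of their own. Squaring Lindley's recursion is
Kingman's idea \cite{king}, and drift estimates were developed into a method for
state space collapse in \cite{ES}. Expanding the solution of the limit equation
along the prelimit dynamics is how the lower bound is proved in \cite{ACS}. It
also underlies Peng's central limit theorem \cite{peng,kry} and the optimality
gap estimates of \cite{HG,BGH}. Shooting is a standard technique, applied to a
different HJB equation in \cite{coh1}, and the connectedness argument we use is
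the simplest case of Wa\.zewski's principle. From \cite{ACS} we take the overall
plan of reducing to the workload first, the busy period argument for the high
priority types, and the construction of the reflected diffusion as an absolute
value.

\subsection{Results}

We prove Theorems 1 and 2 and Proposition 1 of \cite{ACS} under the assumptions
made there, and add error bounds. No result of \cite{ACS} is used. The saving
comes from three observations.

First, under FIFO the jobs of a given type that are in the system are always the
most recent ones. Their number may depend on the job sizes in an arbitrary way,
so we bound the fluctuation of the last $m$ sizes for all $m$ at once, allowing a
slack $\del m$. The resulting maximum is controlled by Lindley recursions with
negative drift, and Kingman's argument bounds it by $c/\del$ in discounted mean.
This one estimate gives the moment bound on the workload, the snapshot principle
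and the collapse of the high priority queues.

Second, in terms of $u(w)-w$ and $u'(w)$, the HJB equation is an autonomous
Lipschitz system in the plane. The required solution is an orbit that never
leaves a certain explicit region. Along this orbit $u''$ is positive, bounded and
Lipschitz on the whole half line.

Third, with these global bounds the Taylor expansion needs no stopping, and its
remainder is small uniformly over the adversary's controls. It shows that the
cost of \emph{any} control is $u(0)$ minus a nonnegative regret, up to a small
error. Both bounds on the value follow.

\subsection{Organization of the paper}

\S\ref{sec2} recalls the game and the limiting martingale control problem (MCP)
and states the results. \S\ref{sec3} holds comments and an example. The three
observations above are carried out in \S\ref{sec4}, \S\ref{sec5} and
\S\ref{sec6}, which prove Theorem \ref{th1}, Proposition \ref{pr1} and Theorem
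\ref{th2}, respectively.

\subsection{Notation}

We write $[L]=\{1,\dots,L\}$, $\R_+=[0,\iy)$ and $\|f\|_t=\sup_{s\le t}|f(s)|$.
The closed convex hull is denoted by $\ch$ and the Hausdorff distance by
$d_{\rm H}$. A superscript `tot' indicates a sum over $\ell\in[L]$. The Skorohod
map is $\Gamma(\psi)=(\psi+\eta,\eta)$, where $\eta_t=\sup_{s\le t}\psi_s^-$, and
$\Gamma_1$ is its first component. The constant $c$ may vary from line to line,
and $O(X)$ is a quantity bounded in absolute value by $cX$. Both $c$ and the
meaning of `large $n$' depend on the model data only, and never on the players'
choices.

\section{Model and results}\label{sec2}

\subsection{Queueing model and game setting}

\subsubsection{Queueing model}

The model is that of \cite{ACS}. The $n$-th system starts empty and has $L$
buffers and one server of speed $n$. At time $k/n$, $k\ge1$, buffer $\ell$
receives a job of size $J^{\ell n}_k\ge0$. The cumulative efforts $B^{\ell n}$ are
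nondecreasing and start at zero, and $B^{\tot,n}$ is $1$-Lipschitz. Each buffer
is served in FIFO order. The arrived work, the workload and the queue length are
\begin{equation}\label{model}
A^{\ell n}_t=\sum_{k\le nt}J^{\ell n}_k,\qquad
W^{\ell n}_t=A^{\ell n}_t-nB^{\ell n}_t,\qquad
Q^{\ell n}_t=\#\{1\le k\le nt: A^{\ell n}_{k/n}>nB^{\ell n}_t\}.
\end{equation}
Put $\hat W^n=n^{-1/2}W^n$ and $\hat Q^n=n^{-1/2}Q^n$.

\subsubsection{Game formulation}

For each $\ell$ and $n$ we are given a nonempty, weakly closed set $\Pi^{\ell n}$
of probability measures on $\R_+$. Let $\calF^n_k=\sigma\{J^n_1,\dots,J^n_k\}$. A
\emph{control} for the adversary is a random sequence $a=(\pi^n_k,J^n_k)_{k\ge1}$
such that $\pi^n_k\in\prod_\ell\Pi^{\ell n}$ is $\calF^n_{k-1}$-measurable and the
conditional law of $J^n_k$ given $\calF^n_{k-1}$ is
$\bigotimes_\ell\pi^{\ell n}_k$. As in \cite{ACS}, the probability space is taken
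rich enough for these draws. The set of controls is $\calA^n$.

A \emph{strategy} for the SC is a measurable map $\beta$ from paths of $a$ to
paths of $B^n$ with three properties. It keeps every $W^{\ell n}$ nonnegative. It
is work conserving, that is, $W^{\tot,n}$ is the image under $\Gamma_1$ of
$t\mapsto A^{\tot,n}_t-nt$. It is causal, that is, $B^n$ on $[0,(k+1)/n)$ depends
only on the first $k$ terms of $a$. The set of strategies is $\B^n$. For a fixed
$h\in(0,\iy)^L$, the cost and the value are
\[
C^n(\beta(a),a)=\E\int_0^\iy e^{-t}h\cdot\hat Q^n_t\,dt,\qquad
V^n=\inf_{\beta\in\B^n}\sup_{a\in\calA^n}C^n(\beta(a),a).
\]

\subsubsection{Uncertainty classes and assumptions}

Let $\xi^\pi$ be the mean of $\pi$ and $q^\pi$ half its variance. Given constants
$\mu^\ell>0$, set
\[
b^{\pi\ell n}=n^{1/2}(\xi^\pi-1/\mu^\ell),\qquad
K^{\ell n}=\{(b^{\pi\ell n},q^\pi):\pi\in\Pi^{\ell n}\}.
\]
The following are the assumptions of \cite{ACS}, and they hold throughout.

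\begin{assumption}\label{as1}
The fourth moments of the members of $\bigcup_{\ell,n}\Pi^{\ell n}$ are bounded.
There are compact sets $K^\ell\subset\R\times(0,\iy)$ for which
$d_n:=\sum_\ell d_{\rm H}(K^{\ell n},K^\ell)\to0$.
\end{assumption}

\begin{assumption}\label{as2}
$\sum_\ell1/\mu^\ell=1$.
\end{assumption}

The types are labeled, and $h$ is normalized, so that
$1=h^1\mu^1\le\dots\le h^L\mu^L$.

\subsection{Main results}

Let $\beta^{*n}\in\B^n$ be the nonpreemptive $c\mu$ rule. It never interrupts a
job, and it always starts a job of the highest available type, so that type $1$
comes last. The first result says that this rule is asymptotically optimal (AO)
against every control.

\begin{theorem}\label{th1}
For large $n$ and all $a\in\calA^n$,
\[
0\le C^n(\beta^{*n}(a),a)-\inf_{\beta\in\B^n}C^n(\beta(a),a)\le cn^{-1/4}.
\]
\end{theorem}

\paragraph{Martingale control problem.}
An \emph{admissible system} $\calS$ for $w\ge0$ is a filtered probability space
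carrying continuous martingales $\sfX^\ell$ and adapted processes $\sfY^\ell$,
$\ell\in[L]$, all starting at zero, such that a.s.\
\begin{equation}\label{mcp}
[\sfX^\ell,\sfX^{\ell'}]=0\ \ (\ell\ne\ell'),\qquad
\Big(\frac{\sfY^\ell_t-\sfY^\ell_s}{t-s},
\frac{[\sfX^\ell]_t-[\sfX^\ell]_s}{2(t-s)}\Big)\in\ch(K^\ell)\ \ (0\le s<t).
\end{equation}
Its state and reflection term are $(\sfW,\sfR)=\Gamma(w+\sfX^\tot+\sfY^\tot)$, and
its cost is $\sfC(\calS)=\E\int_0^\iy e^{-t}\sfW_t\,dt$. The value $\sfV(w)$ is the
supremum of $\sfC(\calS)$ over the admissible systems for $w$.

For $v\in\R^2$ let
\[
\HH^\ell(v)=\max_{(b,q)\in K^\ell}(b,q)\cdot v,\qquad
\HH^{\ell n}(v)=\max_{(b,q)\in K^{\ell n}}(b,q)\cdot v.
\]
These maxima do not change if the sets are replaced by their convex hulls. A
\emph{classical solution} of the HJB equation is a function $u\in C^2(\R_+)$ with
\begin{equation}\label{hjb}\tag{HJB}
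\sum_\ell\HH^\ell(u'(w),u''(w))=u(w)-w\ \ (w\ge0),\qquad u'(0)=0,\qquad
\limsup_{w\to\iy}\frac{|u(w)|}{w}<\iy.
\end{equation}

\begin{proposition}\label{pr1}
1. Equation \eqref{hjb} has exactly one classical solution $u$, and $\sfV=u$.

\noi 2. There are Borel maps $(b^\ell,q^\ell):\R_+\to K^\ell$ that attain the
maximum in $\HH^\ell(u'(z),u''(z))$ at every $z$. For each $w$, the MCP has an
optimal system in which
\begin{equation}\label{sde}
\sfW_t=w+\int_0^tb^\tot(\sfW_s)\,ds+\int_0^t\sqrt{2q^\tot(\sfW_s)}\,dZ_s+\sfR_t
\end{equation}
for a standard Brownian motion $Z$.

\noi 3. One has $u>0$, $0\le u'<1$ and $u''>0$. Moreover, $u''$ is bounded and
Lipschitz on $\R_+$.
\end{proposition}

Call a control \emph{greedy} if, for all $k\ge1$ and $\ell$, the pair
$(b^{\pi\ell n},q^\pi)$ of $\pi=\pi^{\ell n}_k$ attains the maximum in
$\HH^{\ell n}(u'(z),u''(z))$ at $z=\hat W^{\tot,n}_{(k-1)/n}$. Put
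$e_n=n^{-1/4}+d_n$. The main theorem is the following.

\begin{theorem}\label{th2}
1. For large $n$, $|V^n-u(0)|\le ce_n$. In particular, $V^n\to\sfV(0)=u(0)$.

\noi 2. For all $\ell$ and $n$ there is a Borel map
$\psi^{\ell n}:\R_+\to\Pi^{\ell n}$ such that, for every $z$, the pair
$(b^{\pi\ell n},q^\pi)$ of $\pi=\psi^{\ell n}(z)$ attains the maximum in
$\HH^{\ell n}(u'(z),u''(z))$. Thus
$\pi^{\ell n}_k=\psi^{\ell n}(\hat W^{\tot,n}_{(k-1)/n})$ defines a greedy control.

\noi 3. Greedy controls are AO. More precisely, for large $n$ and any greedy
$a^*\in\calA^n$,
\begin{equation}\label{saddle}
u(0)-ce_n\le\inf_{\beta\in\B^n}C^n(\beta(a^*),a^*)
\le\sup_{a\in\calA^n}C^n(\beta^{*n}(a),a)\le u(0)+ce_n.
\end{equation}
\end{theorem}

\section{Comments and an example}\label{sec3}

\subsection{On the results that are quoted}

Apart from It\^o calculus and the basic theory of Lipschitz ODE, we use two
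textbook facts. Facts of the same kind are used in \cite{ACS}.
\begin{itemize}
\item[(F1)] If $E$ is a compact metric space and $\phi:\R_+\times E\to\R$ is
continuous, then there is a Borel map $\psi:\R_+\to E$ with
$\phi(z,\psi(z))=\max_E\phi(z,\cdot)$ for all $z$ \cite[Theorem 18.19]{AB}.
\item[(F2)] A scalar SDE whose coefficients are bounded and Borel, and whose
diffusion coefficient is bounded away from zero, has a weak solution from every
initial point \cite[Theorem 5.5.15]{KS}.
\end{itemize}
Stochastic calculus and (F2) are needed only to treat the MCP and the uniqueness
of $u$. The estimates on the game use only the function constructed in Step 1 of
\S\ref{sec5}. We do not study weak limits of the queueing processes, which are
not part of the statements.

\subsection{On jobs of size zero}

In \cite{ACS} the queue length is written as $\lfloor nt\rfloor-D^{\ell n}_t$,
where $D^{\ell n}_t$ is the largest $k$ with $A^{\ell n}_{k/n}\le nB^{\ell n}_t$,
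and it is understood that $D^{\ell n}_t\le nt$. This is \eqref{model}. Without
that restriction, $D^{\ell n}_t$ could also count the run of zero-size jobs that
follows job $\lfloor nt\rfloor$. For large $n$, the Cauchy--Schwarz inequality
gives $\pi((0,\iy))\ge(\xi^\pi)^2/\int x^2\pi(dx)\ge1/c$ for
$\pi\in\Pi^{\ell n}$, so this run has bounded mean. The costs would change by
$O(n^{-1/2})$, and the theorems hold under either reading.

\subsection{Example: No uncertainty}

Suppose that each $K^\ell$ is a single point, and let $(b,q)$ be the sum of these
points. Then $u(w)=w+b+\lambda^{-1}e^{-\lambda w}$, where $\lambda>0$ solves
$q\lambda^2-b\lambda=1$. The curve $(u(w)-w,u'(w))$ starts on the horizontal axis
and tends to the saddle point $(b,1)$ along its stable line. Step 1 of
\S\ref{sec5} finds the counterpart of this curve for general $K^\ell$.

\section{AO of the $c\mu$ policy}\label{sec4}

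Fix a large $n$ and a control $a$, drop $n$ from the notation for processes, and
put $\eps=n^{-1/2}$. Write $\E_k$ for conditional expectation given $\calF_k$, and
let $(b^\ell_k,q^\ell_k)\in K^{\ell n}$ be the pair belonging to the law
$\pi^\ell_{k+1}$. It is $\calF_k$-measurable, and by Assumption \ref{as1} there is
a constant $\kappa>0$ such that
\begin{equation}\label{mom}
\E_kJ^\ell_{k+1}=\frac1{\mu^\ell}+\eps b^\ell_k,\qquad |b^\ell_k|\le\kappa,\qquad
{\rm Var}_k\,J^\ell_{k+1}=2q^\ell_k,\qquad \E_k(J^\ell_{k+1})^4\le c.
\end{equation}
By work conservation,
\begin{equation}\label{lind}
W^\tot_{(k+1)/n}=(W^\tot_{k/n}-1)^++J^\tot_{k+1},\qquad
0\le W^\tot_{\lfloor nt\rfloor/n}-W^\tot_t\le1.
\end{equation}
In particular, the sequence $x_k=\eps W^\tot_{k/n}$ does not depend on the
strategy.

For a random sequence $(X_k)_{k\ge0}$ define the discounted mean
\[
\av{X}=\E\int_0^\iy e^{-t}X_{\lfloor nt\rfloor}\,dt
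=(1-e^{-1/n})\sum_{k\ge0}e^{-k/n}\,\E X_k,
\]
and let $\Delta X_k=X_{k+1}-X_k$. The sequence $X_k=k$ has discounted mean at most
$n$. Suppose $X_0$ is deterministic and $\E|X_k|$ grows at most polynomially in
$k$, as it does in every application below by \eqref{mom}. Then shifting the index
of summation gives
\begin{equation}\label{parts}
n\av{\Delta X}=\gamma_n(\av{X}-X_0),\qquad
\gamma_n=n(e^{1/n}-1)\in[1,1+1/n].
\end{equation}

\subsection{Proof of Theorem \ref{th1}}

The first lemma reduces the cost to the total workload.

\begin{lemma}\label{lem1}
One has $\av{x}\le c$. Moreover, for every $\beta\in\B^n$,
\[
C^n(\beta(a),a)\ge\av{x}-cn^{-1/4},\qquad
C^n(\beta^{*n}(a),a)\le\av{x}+cn^{-1/4}.
\]
\end{lemma}

It rests on the following estimate. For $0\le m\le k$, let
$S^\ell_{k,m}=\sum_{i=k-m+1}^kJ^\ell_i$ be the total size of the last $m$ among the
first $k$ jobs of type $\ell$.

\begin{lemma}\label{lem2}
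Let $2\kappa\eps\le\del\le1$. There is a sequence $G_k=G^\del_k\ge0$ with
$\av{G}\le c/\del$ such that
\begin{equation}\label{win}
|S^\ell_{k,m}-m/\mu^\ell|\le\del m+G_k,\qquad 0\le m\le k,\ \ell\in[L].
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th1}]
Subtract the two bounds on the cost in Lemma \ref{lem1}, and recall that $\av{x}$
does not depend on $\beta$.
\end{proof}

\subsection{Proof of the Lemmas}

\begin{proof}[Proof of Lemma \ref{lem2}]
Fix $\ell$ and a sign, and let
\[
\eta_i=\pm(J^\ell_i-1/\mu^\ell)-\del,\qquad
\zeta_k=\max_{0\le m\le k}\ \sum_{i=k-m+1}^k\eta_i.
\]
Then $\zeta_0=0$ and $\zeta_{k+1}=(\zeta_k+\eta_{k+1})^+$. By \eqref{mom},
$\E_k\eta_{k+1}\le-\del/2$ and $\E_k\eta_{k+1}^2\le c$. Hence
\[
\E_k\zeta_{k+1}^2-\zeta_k^2\le\E_k(2\zeta_k\eta_{k+1}+\eta_{k+1}^2)
\le c-\del\zeta_k.
\]
By \eqref{parts}, the left side has a nonnegative discounted mean. Thus
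$\av{\zeta}\le c/\del$. Take $G$ to be the sum of the $2L$ sequences $\zeta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem1}]
{\bf Step 1} (total workload).
Iterating \eqref{lind}, and using \eqref{win} and Assumption \ref{as2}, we have
for $k\ge1$
\[
W^\tot_{k/n}=\max_{1\le m\le k}(S^\tot_{k,m}-m+1)\le1+L(\del k+G^\del_k).
\]
The choice $\del=2\kappa\eps$ gives $\av{x}\le\eps+L\eps(\del n+c/\del)\le c$.

\medskip
\noi{\bf Step 2} (snapshot principle).
From now on $\del=n^{-1/4}$, $G=G^\del$ and $k=\lfloor nt\rfloor$. Take any
strategy, and let $m=Q^\ell_t$. By \eqref{model}, the type-$\ell$ jobs present at
time $t$ are the last $m$ to have arrived, and only the oldest of them can have
been partly served. Therefore $S^\ell_{k,(m-1)^+}\le W^\ell_t\le S^\ell_{k,m}$, and
\eqref{win} gives
\[
|W^\ell_t-Q^\ell_t/\mu^\ell|\le\del Q^\ell_t+G_k+1/\mu^\ell.
\]
For large $n$ we have $\del\mu^\ell\le1/2$, so this inequality implies
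$Q^\ell_t\le c(W^\ell_t+G_k+1)$. Substituting back,
\[
|Q^\ell_t-\mu^\ell W^\ell_t|\le c\rho_k,\qquad\text{where }
\rho_k=\del W^\tot_{k/n}+G_k+1.
\]
Let $W^\hi=\sum_{\ell\ge2}W^\ell$. Since $h^\ell\mu^\ell\ge h^1\mu^1=1$, the last
display and \eqref{lind} yield
\begin{equation}\label{sand}
-c\rho_k\le h\cdot Q_t-W^\tot_{k/n}\le c\rho_k+cW^\hi_t.
\end{equation}
By Step 1 and Lemma \ref{lem2},
$\eps\av{\rho}\le c(\del+\eps/\del+\eps)\le c\del$. Multiply \eqref{sand} by
$\eps e^{-t}$, integrate and take expectations. The left inequality gives the
lower bound on the cost. For the upper bound, it remains to show that under
$\beta^{*n}$
\begin{equation}\label{hi}
\eps\,\E\int_0^\iy e^{-t}W^\hi_t\,dt\le c\del.
\end{equation}

\noi{\bf Step 3} (high priority types).
Let $M_k=\max_{i\le k}J^1_i$, with $M_0=0$. Suppose that $W^\hi_t>0$. Let $j$ be
the largest integer in $[1,k]$ for which $W^\hi_{(j/n)-}=0$; it exists because
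$j=1$ qualifies. As $W^\hi$ is nonincreasing between arrivals, it is positive
throughout $[j/n,t]$. On this interval the server is busy and starts no job of
type $1$, so type $1$ receives at most $M_k$ units of work. With $m=k-j+1$, the
other types receive at least $m-1-M_k$. Hence, by \eqref{win},
\[
W^\hi_t\le\sum_{\ell\ge2}S^\ell_{k,m}-(m-1)+M_k
\le m\Big(L\del-\frac1{\mu^1}\Big)+LG_k+1+M_k\le LG_k+1+M_k
\]
for large $n$. The final bound also holds when $W^\hi_t=0$. Now
$\E M_k^4\le\sum_{i\le k}\E(J^1_i)^4\le ck$, so Jensen's inequality gives
$\av{M}\le\av{M^4}^{1/4}\le cn^{1/4}$. Together with $\av{G}\le cn^{1/4}$, this
proves \eqref{hi}.
\end{proof}

\section{The MCP}\label{sec5}

This section proves Proposition \ref{pr1}.

\medskip
\noi{\bf Step 1} (solving the HJB equation).
Let $K=K^1+\dots+K^L$, a compact subset of $\R\times(0,\iy)$, and let $\bar b$ and
$\bar q$ be the largest values of $b$ and $q$ on $K$. Then
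$\sum_\ell\HH^\ell(p,z)=\max_K(bp+qz)$. Because $q>0$, this maximum equals $y$ if
and only if
\[
z=F(y,p):=\min_{(b,q)\in K}\frac{y-bp}{q}.
\]
In the variables $y=u-w$ and $p=u'$, the equation and the condition at zero
become
\begin{equation}\label{ode}
y'=p-1,\qquad p'=F(y,p),\qquad (y(0),p(0))=(\alpha,0),
\end{equation}
with $\alpha$ to be chosen. The function $F$ is globally Lipschitz. So \eqref{ode}
has a unique solution on $\R_+$, which depends continuously on $\alpha$, uniformly
on compacts. Put $g=y-\bar bp$. By the definition of $F$, whenever $p\ge0$,
\begin{equation}\label{sign}
F\ge g/\bar q>0\ \text{ if }g>0,\qquad F=0\ \text{ if }g=0.
\end{equation}
For $\alpha>0$, let $\tau$ be the first $w$ at which $p=1$ or $g=0$. By
\eqref{sign}, $p$ is increasing on $[0,\tau)$. We look for an $\alpha$ with
$\tau=\iy$. The sets
\begin{align*}
U_0&=\{\alpha>0:\text{ for some }s,\ g(s)<0\text{ and }p<1\text{ on }[0,s]\},\\
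U_1&=\{\alpha>0:\text{ for some }s,\ p(s)>1\text{ and }g>0\text{ on }[0,s]\}
\end{align*}
are open and disjoint.

If $\tau<\iy$, then $\alpha\in U_0\cup U_1$. Indeed, $p(\tau)=1$ and $g(\tau)=0$
cannot both hold, since $(y,p)=(\bar b,1)$ is a rest point of \eqref{ode}. If
$g(\tau)=0$ and $p(\tau)<1$, then $g'(\tau)=p(\tau)-1<0$ by \eqref{sign}, and
$\alpha\in U_0$. If $p(\tau)=1$ and $g(\tau)>0$, then $p'(\tau)>0$, and
$\alpha\in U_1$.

Neither set is empty. For $\alpha=0$ we have $g(0)=0$ and $g'(0)=-1$. So the
condition defining $U_0$ holds at $\alpha=0$, and therefore for small $\alpha>0$.
If $\alpha>1+|\bar b|+\bar q$, then on $[0,\tau\wedge1]$ we have $y\ge\alpha-1$,
hence $g>\bar q$ and $p'>1$. This forces $\tau<1$ and $g(\tau)>0$, so
$\alpha\in U_1$.

Since $(0,\iy)$ is connected, some $\alpha>0$ lies in neither set, and for it
$\tau=\iy$. Along this solution $0\le p<1$ and $p'>0$, and $y$ decreases from
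$\alpha$ while staying above $\bar bp\ge-|\bar b|$. Thus $(y,p)$ is bounded. By
\eqref{ode}, so is $(y',p')$, and then $p'=F(y,p)$ is Lipschitz. It follows that
$u(w)=w+y(w)$ is a classical solution with all the properties listed in part 3.

\medskip
\noi{\bf Step 2} (verification).
Let $f$ be any classical solution, and $\calS$ any admissible system for $w$. By
\eqref{mcp}, the paths of $\sfY^\ell$ and $\frac12[\sfX^\ell]$ are Lipschitz, and
the pair $\theta^\ell_s$ of their derivatives lies in $\ch(K^\ell)$ for a.e.\ $s$.
With $v_s=(f'(\sfW_s),f''(\sfW_s))$, the process
\[
\Lambda_t=\int_0^te^{-s}\sum_\ell\big(\HH^\ell(v_s)-\theta^\ell_s\cdot v_s\big)\,ds
\]
is nondecreasing. Since $f'(0)=0$, we have $f'(\sfW)\,d\sfR=0$. So It\^o's formula
and \eqref{hjb} give
\[
e^{-t}f(\sfW_t)+\int_0^te^{-s}\sfW_s\,ds+\Lambda_t
=f(w)+\int_0^te^{-s}f'(\sfW_s)\,d\sfX^\tot_s.
\]
By Doob's inequality and \eqref{mcp},
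$\E\|\sfW\|_t\le2\E(w+\|\sfX^\tot\|_t+\|\sfY^\tot\|_t)\le c(1+w+t)$. Stop the
identity when $\sfW$ reaches level $m$, take expectations, and let $m\to\iy$ and
then $t\to\iy$. The first term is handled by dominated convergence and the linear
growth of $f$, and the next two by monotone convergence. The result is
\begin{equation}\label{ver}
\sfC(\calS)=f(w)-\E\Lambda_\iy\le f(w).
\end{equation}

\noi{\bf Step 3} (an optimal system).
By (F1), choose Borel maps $(b^\ell,q^\ell):\R_+\to K^\ell$ attaining
$\HH^\ell(f',f'')$, and write $b=b^\tot$, $q=q^\tot$. With $\sgn(0)=-1$, (F2)
provides a weak solution of
\[
d\Psi=\sgn(\Psi)\,b(|\Psi|)\,dt+\sqrt{2q(|\Psi|)}\,d\tilde Z,\qquad\Psi_0=w.
\]
By Tanaka's formula, $\sfW=|\Psi|$ satisfies \eqref{sde} with the Brownian motion
$Z=\int\sgn(\Psi)\,d\tilde Z$ and a continuous nondecreasing $\sfR$ that starts at
zero and grows only when $\sfW=0$. It remains to split
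$X=\int\sqrt{2q(\sfW)}\,dZ$ among the types. Enlarge the filtered space by
independent Brownian motions $Z^1,\dots,Z^L$, and set
\[
N^\ell=\int\sqrt{2q^\ell(\sfW)}\,dZ^\ell,\qquad
\sfX^\ell=N^\ell+\int\frac{q^\ell}{q}(\sfW)\,d(X-N^\tot),\qquad
\sfY^\ell=\int b^\ell(\sfW)\,dt.
\]
Then $\sfX^\tot=X$, so $(\sfW,\sfR)=\Gamma(w+\sfX^\tot+\sfY^\tot)$ by Skorohod's
lemma. Since $d[X-N^\tot]=4q\,dt$ and $d[N^\ell,X-N^\tot]=-2q^\ell\,dt$,
\[
\frac{d}{dt}[\sfX^\ell,\sfX^{\ell'}]
=2q^\ell1_{\{\ell=\ell'\}}-4\frac{q^\ell q^{\ell'}}{q}
+4q\,\frac{q^\ell q^{\ell'}}{q^2}=2q^\ell1_{\{\ell=\ell'\}}.
\]
Thus \eqref{mcp} holds with $\theta^\ell=(b^\ell,q^\ell)(\sfW)$, and $\Lambda=0$.
By \eqref{ver}, this system is optimal and $\sfV(w)=f(w)$. As $f$ was an arbitrary
classical solution, $f=\sfV=u$. This proves parts 1 and 2. \qed

\section{The upper and lower bounds}\label{sec6}

We return to the notation of \S\ref{sec4}, with an arbitrary control $a$. Let
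$v_k=(u'(x_k),u''(x_k))$, and define the \emph{regret} at step $k$ by
\[
r_k=\sum_\ell\big(\HH^{\ell n}(v_k)-(b^\ell_k,q^\ell_k)\cdot v_k\big).
\]
It is bounded and nonnegative, and it vanishes if $a$ is greedy.

\begin{lemma}\label{lem3}
For large $n$ and every $a\in\calA^n$, $\av{x}=u(0)-\av{r}+O(\eps+d_n)$.
\end{lemma}

\begin{proof}
Write $b_k=b^\tot_k$ and $q_k=q^\tot_k$, and let $I_k=(\eps-x_k)^+$ be the scaled
capacity left unused in period $k$. By \eqref{lind},
$\Delta x_k=I_k+\eps(J^\tot_{k+1}-1)$. Using \eqref{mom}, Assumption \ref{as2}, the
conditional independence of the types and $0\le I_k\le\eps$, we obtain
\begin{equation}\label{inc}
\E_k\Delta x_k=I_k+\eps^2b_k,\qquad
\E_k(\Delta x_k)^2=2\eps^2q_k+O(\eps I_k+\eps^4),\qquad
\E_k|\Delta x_k|^3\le c\eps^3.
\end{equation}
If $I_k>0$ then $x_k<\eps$. Since $u'(0)=0$ and $u''$ is bounded, it follows that
$u'(x_k)I_k=O(\eps I_k)$. Since $u''$ is Lipschitz, the second order Taylor
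expansion of $u(x_{k+1})$ at $x_k$ has remainder $O(|\Delta x_k|^3)$. Therefore
\[
n\,\E_k[u(x_{k+1})-u(x_k)]=(b_k,q_k)\cdot v_k+O(\eps+\eps nI_k).
\]
Next, $|\HH^{\ell n}(v)-\HH^\ell(v)|\le|v|\,d_{\rm H}(K^{\ell n},K^\ell)$, and $v_k$
is bounded. So \eqref{hjb} gives
\[
(b_k,q_k)\cdot v_k=u(x_k)-x_k-r_k+O(d_n).
\]
Combine the last two displays and take discounted means. By \eqref{parts},
\[
\gamma_n\big(\av{u(x)}-u(0)\big)
=\av{u(x)}-\av{x}-\av{r}+O(d_n+\eps+\eps n\av{I}).
\]
Recall from Lemma \ref{lem1} that $\av{x}\le c$. Since
$0\le u(x_k)-u(0)\le x_k$, replacing $\gamma_n$ by $1$ costs $O(1/n)$, and then
$\av{u(x)}$ cancels. Finally, \eqref{parts} and the first identity in \eqref{inc}
give $n\av{I}=\gamma_n\av{x}-\av{b}\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The set $\Pi^{\ell n}$ is closed and, by the moment bound, tight. It is thus
compact and metrizable. The same bound makes $\pi\mapsto(b^{\pi\ell n},q^\pi)$
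continuous on it. Hence (F1) provides $\psi^{\ell n}$. By \eqref{lind}, $x_{k-1}$
is a function of $J_1,\dots,J_{k-1}$, so the rule
$\pi^\ell_k=\psi^{\ell n}(x_{k-1})$ recursively defines a member of $\calA^n$. This
proves part 2.

By Lemmas \ref{lem1} and \ref{lem3}, for all $a\in\calA^n$ and $\beta\in\B^n$,
\begin{equation}\label{final}
C^n(\beta^{*n}(a),a)\le u(0)-\av{r}+ce_n,\qquad
C^n(\beta(a),a)\ge u(0)-\av{r}-ce_n.
\end{equation}
Use $r\ge0$ in the first inequality, and take $a=a^*$ greedy, so that $r=0$, in the
second. This gives the outer inequalities in \eqref{saddle}. Both $V^n$ and
$C^n(\beta^{*n}(a^*),a^*)$ lie between the infimum and the supremum in
\eqref{saddle}. Parts 1 and 3 follow, with $\sfV(0)=u(0)$ supplied by Proposition
\ref{pr1}.
\end{proof}

\begin{remark}
The bounds \eqref{final} identify all AO controls: a sequence $a^n$ satisfies
$C^n(\beta^{*n}(a^n),a^n)\to u(0)$ if and only if its discounted regret $\av{r}$
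tends to zero. Also, causality of the strategies was never used. Knowing all future
job sizes would therefore improve the SC's cost by at most $cn^{-1/4}$.
\end{remark}

\footnotesize
\begin{thebibliography}{99}

\bibitem{AB}
C.~D. Aliprantis and K.~C. Border.
\emph{Infinite Dimensional Analysis: A Hitchhiker's Guide}.
Springer, 3rd edition, 2006.

\bibitem{ACR}
R.~Atar, E.~Castiel and M.~I. Reiman.
Parallel server systems under an extended heavy traffic condition: A lower bound.
\emph{Ann. Appl. Probab.}, 34(1B):1029--1071, 2024.

\bibitem{ACS}
R.~Atar, E.~Castiel and Y.~Shadmi.
Scheduling in the high uncertainty heavy traffic regime.
arXiv:2204.05733, 2022. Numbering and comparisons refer to the arXiv text.

\bibitem{BGH}
A.~Braverman, I.~Gurvich and J.~Huang.
On the Taylor expansion of value functions.
\emph{Oper. Res.}, 68, 2020. arXiv:1804.05011.

\bibitem{coh1}
A.~Cohen.
Brownian control problems for a multiclass M/M/1 queueing problem with model
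uncertainty.
\emph{Math. Oper. Res.}, 44, 2019. arXiv:1702.06479.

\bibitem{coh2}
A.~Cohen.
Asymptotic analysis of a multiclass queueing control problem under heavy traffic
with model uncertainty.
\emph{Stoch. Syst.}, 9(4):359--391, 2019.

\bibitem{ES}
A.~Eryilmaz and R.~Srikant.
Asymptotically tight steady-state queue length bounds implied by drift conditions.
\emph{Queueing Syst.}, 72:311--359, 2012.

\bibitem{HG}
J.~Huang and I.~Gurvich.
Beyond heavy-traffic regimes: Universal bounds and controls for the single-server
queue.
\emph{Oper. Res.}, 66, 2018.

\bibitem{KS}
I.~Karatzas and S.~E. Shreve.
\emph{Brownian Motion and Stochastic Calculus}.
Springer, 2nd edition, 1991.

\bibitem{king}
J.~F.~C. Kingman.
Some inequalities for the queue GI/G/1.
\emph{Biometrika}, 49:315--324, 1962.

\bibitem{kry}
N.~V. Krylov.
On Shige Peng's central limit theorem.
\emph{Stochastic Process. Appl.}, 130, 2020. arXiv:1806.11238.

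\bibitem{peng}
S.~Peng.
A new central limit theorem under sublinear expectations.
arXiv:0803.2656, 2008.

\bibitem{rei}
M.~I. Reiman.
The heavy traffic diffusion approximation for sojourn times in Jackson networks.
In \emph{Applied Probability--Computer Science: The Interface}, vol.~2.
Birkh\"auser, 1982.

\bibitem{sheng}
D.~Sheng.
\emph{Some Problems in the Optimal Control of Diffusions}.
PhD thesis, Stanford University, 1978.

\bibitem{vm}
J.~A. Van Mieghem.
Dynamic scheduling with convex delay costs: The generalized $c\mu$ rule.
\emph{Ann. Appl. Probab.}, 5:809--833, 1995.

\end{thebibliography}

\end{document}
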